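\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\tmaj}{tmaj}
\DeclareMathOperator{\QSym}{QSym}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\qbinom}[3]{\binom{#1}{#2}_{\!\!#3}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}

\begin{document}

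\title{The descent set is the largest\\ shuffle-compatible permutation statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gessel and Zhuang conjectured that every shuffle-compatible permutation statistic is determined by the descent set and the length, and Kantarc{\i} O\u{g}uz found a counterexample. We prove that the descent set is nevertheless the largest shuffle-compatible statistic. Every shuffle-compatible statistic takes at most $2^{n-1}$ values on permutations of length $n$, and equality for a single $n$ forces it to be equivalent to the descent set in all lengths up to $n$. Moreover, a shuffle-compatible statistic that is not equivalent to the descent set takes only $O((2-\varepsilon)^n)$ values, for some $\varepsilon>0$. Thus the Hilbert series of every shuffle algebra is dominated by that of the quasisymmetric functions. We also prove the original conjecture for statistics that determine whether the first position is a descent, and we give new counterexamples that mark the limits of these results.
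\end{abstract}

\noindent{\small\textbf{Keywords:} permutation statistics, shuffles, descents, shuffle algebras, Hilbert series, quasisymmetric functions}

\tableofcontents

\section{Introduction}

By a \textit{permutation} of \textit{length} $n$ we mean a word $\pi=\pi_1\pi_2\cdots\pi_n$ with distinct letters, and we write $|\pi|=n$. A \textit{permutation statistic} is a function $\st$ on permutations that depends only on the relative order of the letters. Since only relative order matters, we allow the letters to be arbitrary real numbers. The basic example is the \textit{descent set}
\[
\Des(\pi)\coloneqq\{\,i: 1\le i<n,\ \pi_i>\pi_{i+1}\,\},
\]
whose size is the \textit{descent number} $\des(\pi)$ and whose sum is the \textit{major index} $\maj(\pi)$. Any statistic that is determined by the descent set and the length is called a \textit{descent statistic}.

If $\pi$ and $\sigma$ have no letter in common, then $S(\pi,\sigma)$ denotes the set of their \textit{shuffles}, the permutations obtained by interleaving them. For instance, $S(13,2)=\{213,123,132\}$. Following Gessel and Zhuang \cite{GZ}, we call $\st$ \textit{shuffle-compatible} if the distribution of $\st$ on $S(\pi,\sigma)$ is determined by $\st(\pi)$, $\st(\sigma)$, $|\pi|$, and $|\sigma|$. Two permutations are $\st$-\textit{equivalent} if they have the same length and the same value of $\st$. We refer to the equivalence classes simply as \textit{classes}, and we set
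\[
c_n(\st)\coloneqq\text{the number of classes of permutations of length $n$}.
\]
Two statistics are \textit{equivalent in length $n$} if they have the same classes of length $n$, and \textit{equivalent} if this holds for every $n$. The classes of a shuffle-compatible statistic form a basis of a graded algebra $\mathcal{A}_{\st}$, its \textit{shuffle algebra}, and $c_n(\st)$ is the dimension of the $n$th homogeneous component.

The descent set is shuffle-compatible by Stanley's theory of $P$-partitions \cite{Stanley}. Its shuffle algebra is the algebra $\QSym$ of quasisymmetric functions \cite{Gessel}, and $c_n(\Des)=2^{n-1}$. Stanley's work also covers $\des$ and $\maj$, and Stembridge's \cite{Stembridge} covers the peak set. Many more examples were found in \cite{GZ} and subsequently in \cite{BJS,Grinberg,YY}. All of these are descent statistics, so their shuffle algebras are quotients of $\QSym$ \cite[Corollary 4.4]{GZ}. Gessel and Zhuang closed their paper by conjecturing that there are no other examples: every shuffle-compatible statistic should be a descent statistic \cite[Conjecture 6.11]{GZ}.

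Kantarc{\i} O\u{g}uz \cite{Oguz} disproved this with a statistic that takes two values in length $4$ and is constant in every other length. Her example left open whether shuffle-compatible statistics in general have anything to do with descents. Positive results have needed further hypotheses. Grinberg \cite{Grinberg} showed that the conjecture holds if one also requires compatibility with left shuffles (see the discussion in \cite{Oguz}), and Tang \cite{Tang} proposed a classification of the statistics that are also compatible with taking substrings. For an arbitrary shuffle-compatible statistic it is known that $\mathcal{A}_{\st}$ is a quotient of the Malvenuto--Reutenauer algebra \cite{DL,Tang}, which gives only $c_n(\st)\le n!$. As far as we know, no exponential bound has been available.

The linear conditions imposed by shuffle-compatibility do not suggest such a bound. The coefficients of any multilinear Lie polynomial of degree $n$ sum to zero over every set $S(\pi,\sigma)$ with $\pi$ and $\sigma$ nonempty, and these polynomials form a space of dimension $(n-1)!$. They generate an algebra, studied by Patras and Reutenauer \cite{PR}, that is far larger than the descent algebra. Our main theorem says that, in spite of this, the bound predicted by the conjecture is correct, and that only the descent set comes close to it.

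\begin{thm}[Maximality of the descent set]\label{t-main}
Let $\st$ be a shuffle-compatible permutation statistic.
\begin{itemize}
\item[\normalfont(a)] For every $n\ge1$, we have $c_n(\st)\le 2^{n-1}$.
\item[\normalfont(b)] If $c_n(\st)=2^{n-1}$ for some $n$, then $\st$ is equivalent to $\Des$ in every length up to $n$.
\item[\normalfont(c)] If $\st$ is not equivalent to $\Des$ in length $m$, then
\[
c_n(\st)=O\bigl((2-2^{-2m-1})^n\bigr),
\]
where the implied constant depends only on $m$.
\end{itemize}
\end{thm}

In particular, the descent set has no proper shuffle-compatible refinement, and $\QSym$ is the only shuffle algebra whose dimensions grow at exponential rate $2$. We also prove the conjecture itself under a mild hypothesis.

\begin{thm}[Statistics that determine the first descent]\label{t-first}
Let $\st$ be shuffle-compatible, and suppose that for some $N\ge2$, the value $\st(\pi)$ determines whether $\pi_1>\pi_2$ for permutations $\pi$ of length $N$. Then $\st$ is a descent statistic in every length up to $N$.
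\end{thm}

In Section \ref{s-prelim}, we set up notation for inserting a letter into a permutation and introduce ``upper sets'' of classes.

In Section \ref{s-count}, we prove parts (a) and (b) of Theorem \ref{t-main}. We count the insertions of a letter that avoid a given upper set. By shuffle-compatibility, this number does not depend on the value of the letter, so we are free to choose the value that makes it easiest to bound. This leads to a Pascal-type recursion, in the spirit of Macaulay's work on Hilbert functions \cite{Macaulay}. These two parts use only shuffles with a single letter.

In Section \ref{s-gap}, we prove part (c). We show that if the recursion is tight for a bounded number of steps, at any place where there is enough room, then $\st$ must distinguish all descent sets of length $m$.

In Section \ref{s-first}, we prove Theorem \ref{t-first} by a separate argument.

Finally, in Section \ref{s-misc}, we construct new shuffle-compatible statistics that are not descent statistics, and we state some open problems. One family has $2^{n-1}-2n+4$ classes in length $n$. Another example refines the descent number. A third is a twisted major index that has the same shuffle algebra as the major index modulo a prime.

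We mention one related line of work. Jacka and Warren \cite{JW} classified the random total orders of $\mathbb{Z}$ that are invariant under increasing maps, and Gnedin and Olshanski \cite{GO} used their result to describe the positive characters of $\QSym$. There, too, invariance under relabeling leads back to descents. Those results concern infinite orders, and we do not use them.

\section{Insertions and descent words}\label{s-prelim}

\subsection{Inserting a letter}

A permutation $\pi$ of length $m$ has $m+1$ \textit{gaps}, numbered $0,1,\dots,m$, where gap $j$ comes after the first $j$ letters. If $z$ is not a letter of $\pi$, we write $\pi[j,z]$ for the permutation obtained by inserting $z$ into gap $j$. Thus
\[
S(\pi,z)=\{\,\pi[j,z]:0\le j\le m\,\}.
\]
We call $\st$ \textit{insertion-compatible} if the distribution of $\st$ on $S(\pi,z)$ depends only on the class of $\pi$; in particular, it must not depend on $z$. Every shuffle-compatible statistic is insertion-compatible, since all permutations of length $1$ lie in one class. Throughout Sections \ref{s-prelim} and \ref{s-count}, $\st$ is a fixed insertion-compatible statistic, and $\sim$ denotes $\st$-equivalence.

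\begin{lem}\label{l-lift}
If $\pi\sim\pi'$ and $\pi$ is a subsequence of $\tau$, then $\pi'$ is a subsequence of some $\tau'\sim\tau$.
\end{lem}
\begin{proof}
When $|\tau|=|\pi|+1$, we have $\tau\in S(\pi,z)$ for some $z$, so the class of $\tau$ meets $S(\pi',z')$ for any $z'$. In general, insert the letters one at a time.
\end{proof}

\subsection{Upper sets}

An \textit{upper set} is a set $\cE$ of permutations, of any lengths, that is a union of classes and is closed under inserting letters. Any union of upper sets is an upper set. Let $\up{\pi}$ be the set of permutations that are $\st$-equivalent to a permutation having $\pi$ as a subsequence. By Lemma \ref{l-lift}, this is an upper set, and it is clearly the smallest one containing $\pi$. It has no member shorter than $\pi$, and its members of length $|\pi|$ form the class of $\pi$.

For example, if $\st=\Des$, then $\up{1234}$ consists of the permutations with at least three ascents.

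\subsection{Descent words}

The \textit{descent word} of a permutation $\tau$ of length $n\ge1$ is the word of length $n-1$ whose $p$th letter is $\wa$ if $\tau_p<\tau_{p+1}$ and $\wb$ otherwise. For a word $J$, let $J\setminus p$ be the result of deleting its $p$th letter.

Suppose that $\pi$ has descent word $K$ and that $z$ is larger than every letter of $\pi$. Then the descent word of $\pi[j,z]$ is
\begin{equation}\label{e-top}
\begin{cases}
\wb K, & \text{if } j=0,\\
K\text{ with $K_j$ replaced by }\wa\wb, & \text{if } 0<j<|\pi|,\\
K\wa, & \text{if } j=|\pi|.
\end{cases}
\end{equation}
The following consequence is well known; see, for example, \cite[Section 2]{GO}.

\begin{lem}\label{l-subword}
Let $\pi$ have descent word $K$. For every $z$, the members of $S(\pi,z)$ have distinct descent words, and these are exactly the words obtained by inserting one letter into $K$.
\end{lem}
\begin{proof}
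Since $\Des$ is shuffle-compatible, we may assume that \eqref{e-top} applies. The words listed there arise by inserting $\wb$ at the beginning or just after an $\wa$, or by inserting $\wa$ at the end or just before a $\wb$. These words are distinct. Any inserted $\wb$ can be slid to the left, and any inserted $\wa$ to the right, into one of these positions without changing the resulting word.
\end{proof}

We will also need a standard representative of each descent word. Given a word $J$ of length $n-1$, define a permutation $\gamma(J)$ of $[n]=\{1,\dots,n\}$ from left to right: in position $p<n$, put the smallest unused letter if $J_p=\wa$ and the largest unused letter if $J_p=\wb$. For example, $\gamma(\wb\wa\wb)=4132$. Then $\gamma(J)$ has descent word $J$, and deleting its $p$th letter, for $p<n$, leaves a permutation with the relative order of $\gamma(J\setminus p)$. A permutation of $[n]$ has the form $\gamma(J)$ if and only if each of its letters is either smaller than all later letters or larger than all later letters.

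\section{The number of classes}\label{s-count}

\subsection{Width}

Let $\pi$ be a nonempty permutation and let $\cE$ be an upper set. For $d\ge0$, let $N_d(\pi,\cE)$ be the number of classes of length $|\pi|+d$ that lie in $\up{\pi}$ but not in $\cE$. Define the \textit{width} of the pair $(\pi,\cE)$ to be
\[
w(\pi,\cE)\coloneqq|S(\pi,z)\setminus\cE|.
\]
The width counts permutations rather than classes, and by insertion-compatibility it does not depend on $z$. If the width is zero, then $N_d(\pi,\cE)=0$ for all $d\ge1$.

Let $\sigma$ be obtained by inserting one letter into $\pi$. Since $\up{\sigma}\subseteq\up{\pi}$, we can split the classes counted by $N_d(\pi,\cE)$ according to whether they lie in $\up{\sigma}$. For $d\ge1$, this gives
\begin{equation}\label{e-split}
N_d(\pi,\cE)=N_{d-1}(\sigma,\cE)+N_d(\pi,\cE\cup\up{\sigma}).
\end{equation}
If $\sigma\notin\cE$, then clearly
\begin{equation}\label{e-reject}
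w(\pi,\cE\cup\up{\sigma})\le w(\pi,\cE)-1.
\end{equation}

The heart of the proof is a bound on the width of the other pair in \eqref{e-split}. Say that gap $j$ of $\pi$ is \textit{blocked} by $\cE$ if $\pi[j,z]\in\cE$ for at least one letter $z$.

\begin{lem}\label{l-key}
If gap $j$ of $\pi$ is blocked by $\cE$ and $\sigma=\pi[j,y]$, then $w(\sigma,\cE)\le w(\pi,\cE)$.
\end{lem}
\begin{proof}
Choose $z$ with $\pi[j,z]\in\cE$. After a slight perturbation, we may assume that $z\ne y$. Use this $z$ to compute both widths. Deleting $y$ defines a map $S(\sigma,z)\to S(\pi,z)$, under which $\pi[j,z]$ has two preimages and every other element has one. Because $\cE$ is an upper set, this map sends $S(\sigma,z)\setminus\cE$ into $S(\pi,z)\setminus\cE$. The latter set does not contain $\pi[j,z]$, so the restricted map is injective.
\end{proof}

For example, take $\pi=123$, $\cE=\up{1234}$, and $\sigma=1253$. With $z=2.5$, both insertions of $z$ next to the letter $5$ create an increasing subsequence of length $4$. Hence $w(\sigma,\cE)\le3$, whatever the statistic may be.

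\begin{lem}\label{l-connect}
If $1\le w(\pi,\cE)\le|\pi|$, then there are a blocked gap $j$ and a letter $y$ such that $\pi[j,y]\notin\cE$.
\end{lem}
\begin{proof}
Suppose not. Then for each gap $j$, either all of the permutations $\pi[j,y]$ lie in $\cE$ or none of them does. For $1\le j\le|\pi|$ and small $\varepsilon>0$, the permutations $\pi[j-1,\pi_j-\varepsilon]$ and $\pi[j,\pi_j+\varepsilon]$ have the same relative order. Hence consecutive gaps are of the same kind, and so the width is $0$ or $|\pi|+1$.
\end{proof}

\subsection{The upper bound}

Recall that $\binom{s+d-1}{d}$ is the number of monomials of degree $d$ in $s$ variables. For $s=0$, it is $1$ if $d=0$ and $0$ otherwise.

\begin{prop}\label{p-pascal}
Suppose that $w(\pi,\cE)\le s\le|\pi|$.
\begin{itemize}
\item[\normalfont(a)] For every $d\ge0$, we have $N_d(\pi,\cE)\le\binom{s+d-1}{d}$.
\item[\normalfont(b)] If $s\ge1$ and equality holds in \textup{(a)} for some $d\ge1$, then it also holds for $d-1$.
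\end{itemize}
\end{prop}
\begin{proof}
We prove both parts by induction on $s+d$. Part (a) is clear if $d=0$ or the width is zero. Otherwise, choose $\sigma=\pi[j,y]$ as in Lemma \ref{l-connect} and let $\cE'=\cE\cup\up{\sigma}$. Then $w(\sigma,\cE)\le s$ by Lemma \ref{l-key}, and $w(\pi,\cE')\le s-1$ by \eqref{e-reject}. By induction,
\begin{equation}\label{e-two}
N_{d-1}(\sigma,\cE)\le\binom{s+d-2}{d-1}\qquad\text{and}\qquad N_d(\pi,\cE')\le\binom{s+d-2}{d},
\end{equation}
and (a) follows from \eqref{e-split}.

In the situation of (b), we have $N_d(\pi,\cE)>0$, so $\pi\notin\cE$ and the width is positive. Thus $N_0(\pi,\cE)=1$, which settles the case $d=1$. If $d\ge2$, then both inequalities in \eqref{e-two} are equalities, and induction gives
\[
N_{d-2}(\sigma,\cE)=\binom{s+d-3}{d-2}\qquad\text{and}\qquad N_{d-1}(\pi,\cE')=\binom{s+d-3}{d-1}.
\]
(For $s=1$, both sides of the second equation vanish by (a).) Now apply \eqref{e-split} again.
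\end{proof}

The case $m=1$ of the next theorem is Theorem \ref{t-main} (a).

\begin{thm}[Bound on the number of classes]\label{t-pattern}
Let $\st$ be insertion-compatible, let $\pi$ have length $m\ge1$, and let $n\ge m$. Then $\st$ takes at most
\[
\sum_{k=0}^{n-m}\binom{n-1}{k}
\]
values on the permutations of length $n$ that contain $\pi$ as a subsequence.
\end{thm}
\begin{proof}
The number of values is $N_{n-m}(\pi,\varnothing)$. Choose permutations $\pi=\pi^{(m)},\pi^{(m+1)},\dots,\pi^{(n)}$, each obtained from the previous one by inserting a letter. Repeated use of \eqref{e-split} gives
\[
N_{n-m}(\pi,\varnothing)=1+\sum_{L=m}^{n-1}N_{n-L}\bigl(\pi^{(L)},\up{\pi^{(L+1)}}\bigr).
\]
The pair in the $L$th term has width at most $L$, so by Proposition \ref{p-pascal} (a) that term is at most $\binom{n-1}{n-L}$.
\end{proof}

Let $\iota_L$ denote the increasing permutation $12\cdots L$. Taking $m=1$ and $\pi^{(L)}=\iota_L$ above, we obtain the formula
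\begin{equation}\label{e-total}
c_n(\st)=1+\sum_{L=1}^{n-1}N_{n-L}\bigl(\iota_L,\up{\iota_{L+1}}\bigr),
\end{equation}
which we will use twice.

\subsection{The case of equality}

\begin{lem}\label{l-gamma}
Let $n\ge3$, and suppose that $\st$ is equivalent to $\Des$ in length $n-1$. Then every class of length $n$ contains a permutation of the form $\gamma(J)$.
\end{lem}
\begin{proof}
Order the words of length $n-2$ as follows. One word is smaller than another if it has fewer $\wb$'s, or if it has equally many and has a $\wb$ in the last position where the two differ.

Let $C$ be a class of length $n$, and let $K$ be the smallest descent word obtained by deleting a letter from a member of $C$. By hypothesis and insertion-compatibility, $C$ contains $\tau=\gamma(K)[j,n]$ for some $j$. If $K$ has no $\wb$, then $\tau$ has the required form. Otherwise, write $K=\wa^i\wb K'$. If $j\le i$, then $\tau$ again has the required form. We show that the two remaining cases contradict the choice of $K$.

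If $j=i+1$, then $\tau$ has descent word $\wa K$. Deleting the last letter of $\tau$ leaves the word $\wa K$ without its last letter. Compared with $K$, this word either has one $\wb$ fewer or has every $\wb$ moved one place to the right. So it is smaller than $K$.

If $j>i+1$, delete the letter in position $i+1$ of $\tau$. What remains is obtained by inserting a largest letter into gap $j-1$ of a permutation with descent word $K^-=\wa^iK'$. By \eqref{e-top}, there are two possibilities. The resulting word may be $K^-$ with an $\wa$ inserted, in which case it has fewer $\wb$'s than $K$. Otherwise $K^-_{j-1}=\wa$, and the resulting word is $K^-$ with a $\wb$ inserted in position $j$. This word agrees with $K$ after position $j$, while $K_j=K^-_{j-1}=\wa$. In both cases it is smaller than $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} \textup{(b)}]
We use only insertion-compatibility and argue by induction on $n$. The cases $n\le2$ are clear, so let $n\ge3$ and $c_n(\st)=2^{n-1}$. Each term in the sum \eqref{e-total} attains the bound of Proposition \ref{p-pascal} (a) with $s=L$, so part (b) of that proposition gives $c_{n-1}(\st)=2^{n-2}$. By induction, $\st$ is equivalent to $\Des$ in every length less than $n$. By Lemma \ref{l-gamma} and counting, each class of length $n$ contains exactly one $\gamma(J)$; call this class $C_J$.

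Let $\pi$ have length $n-1$ and descent word $K$. If $K=J\setminus p$, then deleting the $p$th letter of $\gamma(J)$ leaves a permutation $\st$-equivalent to $\pi$, so $C_J$ meets $S(\pi,z)$ for every $z$. By Lemma \ref{l-subword}, there are $n$ such words $J$. Hence $S(\pi,z)$ consists of exactly one member of each of these $n$ classes.

Call $\tau\in C_J$ \textit{misplaced} if its descent word is not $J$. We must show that nothing is misplaced. The previous paragraph has two consequences for a permutation $\tau\in C_J$.
\begin{itemize}
\item[(i)] Deleting any letter from $\tau$ leaves a permutation whose descent word has the form $J\setminus q$.
\item[(ii)] If $\tau$ is misplaced, then any given letter of $\tau$ can be moved to another position so as to produce a permutation with descent word $J$, and every permutation produced in this way is misplaced.
\end{itemize}
Indeed, let $\pi$ be $\tau$ with the letter $z$ deleted. By (i) and Lemma \ref{l-subword}, $S(\pi,z)$ has a member with descent word $J$. That member is not in $C_J$, because $\tau$ is.

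Suppose that misplaced permutations exist. Choose one, $\tau\in C_J$, whose descent word $W$ has as many runs (maximal constant factors) as possible. The word $W$ is not constant, since monotone permutations are not misplaced. Call a position $p$ of $W$ \textit{removable} if deleting some letter from $\tau$ leaves the descent word $W\setminus p$. Positions $1$ and $n-1$ are removable. Deleting $\tau_{p+1}$ leaves $W\setminus p$ or $W\setminus(p+1)$, so one of any two consecutive positions is removable.

We now use a standard argument about common subwords (cf.\ \cite{Levenshtein}). Let $i$ and $j$ be the first and last positions in which $W$ and $J$ differ. If $p$ is removable, then $W\setminus p=J\setminus q$ for some $q$, by (i). Comparing letters, we find the following.
\begin{itemize}
\item If $p\le q$, then $p\le i$ and $W_p=\dots=W_i$, and $J_k=W_{k+1}$ for $i\le k<j$.
\item If $p\ge q$, then $p\ge j$ and $W_j=\dots=W_p$, and $J_{k+1}=W_k$ for $i\le k<j$.
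\end{itemize}
The first case applies to $p=1$ and the second to $p=n-1$. Thus $W$ is constant on $[1,i]$ and on $[j,n-1]$, which forces $i<j$. Since $J_i\ne W_i$, the relations $J_k=W_{k+1}$ and $J_{k+1}=W_k$ show that $W$ alternates on $[i,j]$ and that $J$ differs from $W$ throughout $[i,j]$. Consequently, $J$ has more runs than $W$ unless $i=1$ and $j=n-1$. By (ii), $J$ is the descent word of a misplaced permutation, so the choice of $\tau$ gives $i=1$ and $j=n-1$. No position strictly between $i$ and $j$ is removable, and therefore $n\le4$.

It remains to treat $n=3$ and $n=4$, where $W$ alternates and $J$ is the other alternating word. If $n=3$, then $\tau$ has the relative order of $231$ or $213$. If $n=4$, then position $2$ is not removable, which leaves $2413$, $3412$, $3142$, and $2143$. In each case, moving the first letter produces $\gamma(J)$:
\[
231\to312,\qquad 213\to132,\qquad 2413,\ 3412\to4132,\qquad 3142,\ 2143\to1423.
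\]
Since $\gamma(J)$ is not misplaced, this contradicts (ii).
\end{proof}

\section{An exponential gap}\label{s-gap}

In this section, $\st$ is shuffle-compatible.

\subsection{Lossless sequences of moves}

Call a pair $(\pi,\cE)$ \textit{fully blocked} if every gap of $\pi$ is blocked by $\cE$. Such a pair has width at most $|\pi|$. For example, $(\iota_L,\up{\iota_{L+1}})$ is fully blocked, because $\iota_L[j,j+\frac12]$ is increasing.

A \textit{move} from a fully blocked pair $(\pi,\cE)$ consists of choosing any $\sigma=\pi[j,y]\notin\cE$ and then either
\begin{itemize}
\item \textit{accepting} $\sigma$, which leads to the pair $(\sigma,\cE)$, or
\item \textit{rejecting} $\sigma$, which leads to the pair $(\pi,\cE\cup\up{\sigma})$.
\end{itemize}
These are the two pairs on the right side of \eqref{e-split}. Both are fully blocked. For the first, note that each gap of $\sigma$ lies within a gap of $\pi$, and a letter $z\ne y$ that blocks the latter also blocks the former.

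By Lemma \ref{l-key}, an acceptance does not increase the width. By \eqref{e-reject}, a rejection decreases it by at least one. We call a sequence of moves \textit{lossless} if it decreases the width by exactly the number of rejections.

\begin{prop}\label{p-local}
Let $m\ge2$. Suppose that $(\pi,\cE)$ is a fully blocked pair of width at least $6m$, and that every sequence of at most $2m$ moves starting from it is lossless. Then $\st$ determines the descent set of every permutation of length $m$.
\end{prop}
\begin{proof}
Fix an open interval $I$ of real numbers that contains no letter of $\pi$. By an \textit{extension} we mean a permutation obtained by inserting letters from $I$ into $\pi$. We call these its \textit{new} letters, and in this proof ``gap'' always means a gap of $\pi$. The relative order of an extension is determined by the relative order of its new letters and by the number of them in each gap.

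Let $\sigma_j$ be an extension with a single new letter, placed in gap $j$, and let $R=\{\,j:\sigma_j\notin\cE\,\}$. Then $|R|=w(\pi,\cE)\ge6m$. Rejecting $\sigma_j$ lowers the width by exactly one, so the permutations $\sigma_j$ with $j\in R$ lie in distinct classes.

\medskip
\noindent\textit{Step 1: Choosing $m$ gaps.}
Let $\sigma_j^+$ and $\sigma_j^-$ be extensions with two new letters, both in gap $j$, in increasing and decreasing order respectively. Fix $j\in R$, and let $\cG$ be the union of $\cE$ and the sets $\up{\sigma_k}$ for $k\in R\setminus\{j\}$. Then $w(\pi,\cG)=1$, so $w(\sigma_j,\cG)\le1$ by Lemma \ref{l-key}. For $z\in I$, the set $S(\sigma_j,z)$ has members with the relative orders of $\sigma_j^+$ and $\sigma_j^-$, so one of these two lies in $\cG$. Hence we can choose a sign $e(j)\in\{+,-\}$ and a gap $j^*\in R\setminus\{j\}$ such that
\[
\sigma_j^{e(j)}\in\cE\cup\up{\sigma_{j^*}}.
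\]

Consider the graph on $R$ with edges $\{j,j^*\}$. Each of its nonempty subgraphs has at most as many edges as vertices, and so has a vertex of degree at most $2$. The graph is therefore $3$-colorable and has an independent set of size $2m$. It follows that there is an independent set $T\subseteq R$ of size $m$ on which $e$ is constant. We assume that this constant sign is $-$. The other case is handled by interchanging ``increasing'' and ``decreasing'', and likewise descents and ascents, in what follows.

Let $R^*=\{\,j^*:j\in T\,\}$, and set
\[
R'=R\setminus R^*\qquad\text{and}\qquad\cE'=\cE\cup\bigcup_{k\in R^*}\up{\sigma_k}.
\]
Then $T\subseteq R'$. The pair $(\pi,\cE')$ has width $|R'|$ and is reached by at most $m$ rejections. By construction:
\begin{itemize}
\item[($*$)] If an extension is not in $\cE'$, then all of its new letters lie in gaps from $R'$, and within each gap from $T$ they are increasing.
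\end{itemize}

\medskip
\noindent\textit{Step 2: Regular extensions avoid $\cE'$.}
Call an extension \textit{regular} if all of its new letters lie in gaps from $T$ and are increasing within each gap. Let $\sigma$ be regular and let $z\in I$ be a further letter. For each $k\in R'$, there is a unique way to insert $z$ into gap $k$ so that the new letters in that gap remain increasing; call the result $\sigma^{(k)}$. By ($*$), all other members of $S(\sigma,z)$ lie in $\cE'$. So if $w(\sigma,\cE')=|R'|$, then none of the $\sigma^{(k)}$ lies in $\cE'$.

Since our sequences of moves are lossless, we may therefore accept the new letters of a regular extension one at a time, in any order, and the width stays equal to $|R'|$. We conclude that no regular extension with at most $m$ new letters lies in $\cE'$.

\medskip
\noindent\textit{Step 3: Prescribing the number of letters in each gap.}
Let $(\alpha_k)_{k\in R'}$ be nonnegative integers with sum $m$ such that $\alpha_k=0$ for $k\notin T$. Let $\omega_k$ be an extension with $\alpha_k+1$ new letters, all in gap $k$ and in increasing order, and set
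\[
\cF=\cE'\cup\bigcup_{k\in R'}\up{\omega_k}.
\]
We claim that an extension $\tau$ with $m$ new letters lies outside $\cF$ if and only if it is regular and has exactly $\alpha_k$ new letters in gap $k$, for each $k\in R'$.

Suppose that $\tau\notin\cF$. By ($*$), and because $\tau\notin\up{\omega_k}$, there are at most $\alpha_k$ new letters in each gap $k\in R'$ and none elsewhere. So there are exactly $\alpha_k$, and $\tau$ is regular by ($*$).

Conversely, let $\tau$ be regular with these numbers of new letters. We know that $\tau\notin\cE'$, so it remains to show that $\tau\notin\up{\omega_k}$ for each $k\in R'$. If $\alpha_k=m$, this holds because $\omega_k$ is longer than $\tau$. Otherwise, start from $(\pi,\cE')$ and accept the $\alpha_k$ new letters of $\tau$ in gap $k$. Then reject an insertion with the relative order of $\omega_k$, which is not in $\cE'$ by Step 2. The upper set is now $\cE''=\cE'\cup\up{\omega_k}$, and the width is $|R'|-1$.

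We now insert the remaining letters of $\tau$ one at a time. At each stage, the current permutation $\sigma$ is regular and has $\alpha_k$ new letters in gap $k$. Hence $\sigma^{(k)}\in\cE''$, and the only members of $S(\sigma,z)$ that can lie outside $\cE''$ are the $|R'|-1$ permutations $\sigma^{(l)}$ with $l\ne k$. Since the width is $|R'|-1$, all of them do lie outside $\cE''$. So the next letter of $\tau$ can be accepted, and the width does not change. Counting from $(\pi,\cE)$, at most $2m$ moves precede the insertion of the last letter, so the hypothesis applies at every stage. Thus $\tau\notin\cE''$, and the claim is proved.

\medskip
\noindent\textit{Step 4: Recovering the descent set.}
Let $A\subseteq[m-1]$. Since $|T|=m$, we can choose the $\alpha_k$ so that $A$ is the set of their partial sums, taken in increasing order of $k$, that lie in $[m-1]$. Let $\rho$ be a permutation of length $m$ with letters in $I$. Exactly one shuffle of $\pi$ and $\rho$ has $\alpha_k$ new letters in each gap $k\in R'$, and it is regular if and only if $\Des(\rho)\subseteq A$. By Step 3,
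\[
|S(\pi,\rho)\setminus\cF|=\begin{cases}1,&\text{if }\Des(\rho)\subseteq A,\\0,&\text{otherwise.}\end{cases}
\]
Since $\cF$ is a union of classes and $\st$ is shuffle-compatible, the left side depends on $\rho$ only through $\st(\rho)$. As $A$ was arbitrary, $\st(\rho)$ determines $\Des(\rho)$.
\end{proof}

\subsection{The growth rate}

\begin{proof}[Proof of Theorem \ref{t-main} \textup{(c)}]
Suppose that $\st$ is not equivalent to $\Des$ in length $m$; necessarily $m\ge2$. Then $\st$ does not determine the descent set in length $m$, since otherwise it would have more than $2^{m-1}$ classes, contrary to part (a). By Proposition \ref{p-local}, every fully blocked pair of width at least $6m$ admits a sequence of at most $2m$ moves that is not lossless.

Let $\lambda>1$ be defined by $\lambda^{-1}+\lambda^{-2}+\dots+\lambda^{-(2m+1)}=1$. Then $\lambda=2-\lambda^{-(2m+1)}$, so $\lambda<2-2^{-2m-1}$. When either $s$ or $d$ is bounded, $\binom{s+d-1}{d}$ grows polynomially in the other. So there is a constant $\kappa$, depending only on $m$, such that
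\[
\binom{s+d-1}{d}\le\kappa\lambda^{s+d}\qquad\text{whenever $s<6m$ or $d\le2m$.}
\]
We claim that every fully blocked pair $(\pi,\cE)$ of width $s$ satisfies
\begin{equation}\label{e-lambda}
N_d(\pi,\cE)\le\kappa\lambda^{s+d}\qquad\text{for all }d\ge0.
\end{equation}
Call $s+d$ the \textit{weight} of the term $N_d(\pi,\cE)$. We argue by induction on the weight. If $s<6m$ or $d\le2m$, then \eqref{e-lambda} follows from Proposition \ref{p-pascal} (a).

Otherwise, take a sequence of $\ell\le2m$ moves that is not lossless, and apply \eqref{e-split} once for each move. This expresses $N_d(\pi,\cE)$ as a sum of $\ell+1$ terms: for each $i\le\ell$, a term for the alternative not taken at the $i$th move, and one term for the final pair. Each acceptance and each rejection lowers the weight by at least one. So the $i$th term has weight at most $s+d-i$. Because the sequence is not lossless, the final term has weight at most $s+d-\ell-1$. By induction,
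\[
N_d(\pi,\cE)\le\kappa\lambda^{s+d}\bigl(\lambda^{-1}+\dots+\lambda^{-(\ell+1)}\bigr)\le\kappa\lambda^{s+d},
\]
which proves \eqref{e-lambda}.

Each pair in \eqref{e-total} is fully blocked, and each term there has weight at most $n$. Hence $c_n(\st)\le1+(n-1)\kappa\lambda^n$, and the result follows.
\end{proof}

\begin{cor}
For a shuffle-compatible statistic $\st$, the following are equivalent:
\begin{itemize}
\item[\normalfont(a)] $\st$ is equivalent to $\Des$;
\item[\normalfont(b)] $\st$ determines $\Des$ in every length;
\item[\normalfont(c)] $\mathcal{A}_{\st}$ is isomorphic to $\QSym$ as a graded vector space;
\item[\normalfont(d)] $\limsup_{n\to\infty}c_n(\st)^{1/n}\ge2$.
\end{itemize}
\end{cor}
\begin{proof}
Clearly (a) implies (b) and (c), and each of these implies (d). Theorem \ref{t-main} (c) shows that (d) implies (a).
\end{proof}

\section{Statistics that determine the first descent}\label{s-first}

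We now work with formal linear combinations of words. We write $\pi\sh\sigma$ for the sum of the shuffles of $\pi$ and $\sigma$, and $u^r$ for the reversal of $u$. The following identity is classical (cf.\ \cite{Reutenauer}); we include the short proof.

\begin{lem}\label{l-pivot}
If $uzv$ is a permutation, where $z$ is a single letter, then
\[
uzv=\sum_{u=u'u''}(-1)^{|u''|}\;u'\sh\bigl(z\,((u'')^r\sh v)\bigr).
\]
\end{lem}
\begin{proof}
In every word on the right side, the letters before $z$ form a prefix $x$ of $u$. If $u=xt$, then the words with this prefix contribute
\[
xz\Bigl(\sum_{t=t't''}(-1)^{|t''|}\,t'\sh(t'')^r\sh v\Bigr).
\]
Suppose that $t$ is nonempty. A shuffle of $t'$ and $(t'')^r$ ends with the last letter of $t'$ or the first letter of $t''$. Moving this letter across the cut between $t'$ and $t''$ is a sign-reversing involution, so the sum vanishes. Only $x=u$ survives, and it contributes $uzv$.
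\end{proof}

\begin{proof}[Proof of Theorem \ref{t-first}]
Let $n\ge3$, let $\pi$ have length $n-1$, and let $z$ be larger than every letter of $\pi$. By \eqref{e-top}, the number of members of $S(\pi,z)$ that begin with a descent is $n-1$ if $\pi$ begins with a descent, and $1$ otherwise. So the hypothesis passes from length $n$ to length $n-1$, and it holds in every length from $2$ to $N$. Lengths at most $2$ are trivial. We may therefore assume that $3\le n\le N$ and that $\st$ is a descent statistic in all lengths less than $n$, and we must show that it is one in length $n$.

Fix $k\in[n-1]$, and write $\bar u$ for the word obtained from $u$ by interchanging the values $k$ and $k+1$. Call a permutation $\tau$ of $[n]$ \textit{separated} if $k$ and $k+1$ are not adjacent in it. In that case $\Des(\bar\tau)=\Des(\tau)$.

Any two permutations $\tau\ne\tau'$ of $[n]$ with the same descent set are connected by such interchanges, for various $k$. Indeed, there is some $k$ for which the positions of $k$ and $k+1$ in $\tau$ carry letters in the opposite order in $\tau'$. These positions are not adjacent, since the descent sets agree. The interchange then reduces the number of pairs of positions that $\tau$ and $\tau'$ order differently. It thus suffices to prove that $\tau\sim\bar\tau$ for all separated $\tau$.

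Let $C$ be a class of length $n$, with indicator function $f$. Set $F(\tau)=f(\tau)-f(\bar\tau)$ and extend $F$ linearly. Let $\pi$ and $\sigma$ be nonempty words that together use each letter of $[n]$ once, and suppose that $k$ and $k+1$ are adjacent in neither of them. Then $\bar\pi$ and $\bar\sigma$ have the same descent sets as $\pi$ and $\sigma$. By induction and shuffle-compatibility,
\begin{equation}\label{e-vanish}
F(\pi\sh\sigma)=0.
\end{equation}

Now let $\tau=uzv$ be separated, where $z$ is a letter to be chosen, and apply $F$ to the identity of Lemma \ref{l-pivot}. We obtain a signed sum of terms $F(u'\sh zy)$, with $u=u'u''$ and $y\in S((u'')^r,v)$.

Because $\tau$ is separated, $k$ and $k+1$ are not adjacent in $u'$. Suppose that they are adjacent in $zy$. Neither of them is $z$, since the first letter of $y$ is adjacent to $z$ in $\tau$. Nor can both come from $u''$ or both from $v$. So one comes from each, and therefore $\bar y$ is another member of $S((u'')^r,v)$, with $F(u'\sh z\bar y)=-F(u'\sh zy)$. Such terms cancel in pairs. Of the remaining terms, those with $u'$ nonempty vanish by \eqref{e-vanish}. Hence
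\[
F(\tau)=(-1)^{|u|}\sum_{\substack{y\in S(u^r,v)\\ zy\text{ separated}}}F(zy).
\]

By hypothesis, either all members of $C$ begin with an ascent or all begin with a descent. In the first case, take $z=n$. Then each separated word $zy$ begins with a descent, and so does $\overline{zy}$, which has the same descent set. Neither lies in $C$, so $F(zy)=0$. In the second case, take $z=1$ and argue in the same way. Thus $F(\tau)=0$ for every class $C$, which means that $\tau\sim\bar\tau$.
\end{proof}

Since reversal preserves both shuffle-compatibility and the property of being a descent statistic, Theorem \ref{t-first} also holds with the last descent in place of the first. The left, right, and exterior peak sets of \cite{GZ} each determine one of these two, which gives the following.

\begin{cor}
Every shuffle-compatible refinement of the left peak set, the right peak set, or the exterior peak set is a descent statistic.
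\end{cor}

\section{Miscellany}\label{s-misc}

\subsection{Shuffle-compatible statistics that are not descent statistics}

The examples in this section show that Theorem \ref{t-main} is not explained by a scarcity of counterexamples to the original conjecture, and that the hypothesis of Theorem \ref{t-first} cannot be replaced by some natural alternatives.

Let $\Lambda$ be an iterated commutator of the letters $1,\dots,n$, each used once, regarded as a function on permutations of $[n]$. Its values are $0$ and $\pm1$. By Ree's theorem \cite[Theorem 3.1]{Reutenauer}, it sums to zero over $S(\pi,\sigma)$ whenever $\pi$ and $\sigma$ are nonempty.

Suppose that no descent set occurs in $\Lambda$ with both signs. Let $P$ and $Q$ be the sets of permutations of $[n]$ whose descent sets occur in $\Lambda$ with sign $+$ and sign $-$, respectively. Then $1_P-\Lambda$ and $1_Q+\Lambda$ are the indicator functions of two sets $P'$ and $Q'$ that partition $P\cup Q$. Define a statistic $\st_\Lambda$ as follows. It equals $\Des$ in lengths less than $n$. In length $n$, its classes are $P'$, $Q'$, and the descent classes outside $P\cup Q$. In greater lengths, it is constant. For nonempty $\pi$ and $\sigma$, the sets $P'$ and $Q'$ meet $S(\pi,\sigma)$ in as many elements as $P$ and $Q$ do, so $\st_\Lambda$ is shuffle-compatible.

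\begin{prop}
\leavevmode
\begin{itemize}
\item[\normalfont(a)] For each $n\ge4$, there is a shuffle-compatible statistic that is equivalent to $\Des$ in all lengths less than $n$, is not a descent statistic in length $n$, and has $2^{n-1}-2n+4$ classes of length $n$.
\item[\normalfont(b)] There is a shuffle-compatible refinement of $\des$ that is not a descent statistic.
\end{itemize}
\end{prop}
\begin{proof}
For (a), take $\Lambda=[[\cdots[[2,3],4],\dots,n],1]$. Then
\[
\Lambda=\sum_v(-1)^{\des(v)}(v1-1v),
\]
where $v$ ranges over the arrangements of $2,\dots,n$ that first decrease and then increase. Each word $\tau$ that occurs has coefficient $-(-1)^{\des(\tau)}$, so the construction applies. The descent words that occur are $\wb^i\wa^{n-2-i}\wb$ and $\wa\wb^i\wa^{n-2-i}$ for $0\le i\le n-2$, and these $2n-2$ words are distinct. This gives the number of classes. The permutations $23\cdots n1$ and $12\cdots(n-2)\,n\,(n-1)$ have the same descent set, but only the first occurs in $\Lambda$, so they lie in different classes.

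For (b), take $\Lambda=[[[[1,3],2],5],4]$. Expanding, we find that the descent words $\wa\wb\wa\wb$ and $\wb\wb\wa\wa$ occur only with sign $+$, that $\wb\wa\wa\wb$, $\wa\wb\wb\wa$, and $\wb\wa\wb\wa$ occur only with sign $-$, and that no others occur. All five have two descents, so $\st_\Lambda$ determines $\des$ in lengths up to $5$. We may therefore replace its constant value in greater lengths by $\des$, and it remains shuffle-compatible. It distinguishes $13254$, which occurs in $\Lambda$, from $14253$, which does not.
\end{proof}

Daugherty and Liang \cite{DL} remark that the counterexample of \cite{Oguz} has no notable combinatorial meaning. Here is one with a simple description, which fails to be a descent statistic in all large lengths.

Fix a prime $p\ge5$. Cut a permutation $\tau$ into consecutive \textit{complete} blocks of length $p$, followed by a final block of length less than $p$. In each complete block, interchange the two smallest letters. The \textit{twisted major index} $\tmaj(\tau)$ is the sum of the major indices of the resulting blocks, taken modulo $p$. Without the interchanges, this would be $\maj(\tau)$ modulo $p$.

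\begin{prop}
The statistic $\tmaj$ is shuffle-compatible, and its shuffle algebra has the same structure constants as that of $\maj$ modulo $p$. It is not a descent statistic in any length $n\ge p$.
\end{prop}
\begin{proof}
We use Stanley's formula \cite{Stanley} (see also \cite[Section 1]{GZ})
\[
\sum_{\tau\in S(\pi,\sigma)}q^{\maj(\tau)}=q^{\maj(\pi)+\maj(\sigma)}\qbinom{|\pi|+|\sigma|}{|\pi|}{q}.
\]
Let $\zeta$ be a primitive $p$th root of unity, and write $|\pi|=m_1p+m_0$ and $|\sigma|=n_1p+n_0$ with $0\le m_0,n_0<p$. Group the shuffles of $\pi$ and $\sigma$ according to the number of letters of $\pi$ in each block. Within a group, the set of letters in each block is fixed, and the sum of $\zeta^{\tmaj(\tau)}$ factors over the blocks.

Interchanging two fixed letters carries a set of shuffles to a set of shuffles. So a complete block with $i$ letters from $\pi$, where $0<i<p$, contributes a multiple of $\binom{p}{i}_{\zeta}=0$. (This vanishing also underlies Klyachko's Lie idempotent \cite{Klyachko}.) In the remaining groups, each complete block is a complete block of $\pi$ or of $\sigma$. There are no such groups if $m_0+n_0\ge p$, and the total sum is then zero. Otherwise,
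\[
\sum_{\tau\in S(\pi,\sigma)}\zeta^{\tmaj(\tau)}=\zeta^{\tmaj(\pi)+\tmaj(\sigma)}\binom{m_1+n_1}{m_1}\qbinom{m_0+n_0}{m_0}{\zeta}.
\]
These sums, together with $|S(\pi,\sigma)|$, determine the distribution of $\tmaj$ on $S(\pi,\sigma)$. The same computation applies to $\maj$ modulo $p$. The two statistics agree in lengths less than $p$, and both take all $p$ values in every other length. This proves the first assertion.

For the second, the permutations $12435\cdots n$ and $13425\cdots n$ both have descent set $\{3\}$, but their twisted major indices differ by $1$.
\end{proof}

It follows that no property of the shuffle algebra, even with its distinguished basis, can characterize the descent statistics.

\subsection{Open problems and conjectures}

The gap in Theorem \ref{t-main} (c) depends on $m$, and we have not been able to make it uniform. The peak set and its variants have Fibonacci growth \cite{GZ,Grinberg}, and we expect that nothing lies between them and the descent set.

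\begin{conjecture}
If $\st$ is shuffle-compatible and is not equivalent to $\Des$, then
\[
\limsup_{n\to\infty}c_n(\st)^{1/n}\le\frac{1+\sqrt5}{2}.
\]
\end{conjecture}

Each counterexample in this paper has at most linearly many classes in all large lengths. This suggests another way in which the conjecture of Gessel and Zhuang might be repaired.

\begin{question}
If $\st$ is shuffle-compatible and $\limsup_{n\to\infty}c_n(\st)^{1/n}>1$, must $\st$ be a descent statistic?
\end{question}

Finally, our proof of Theorem \ref{t-main} (a) shows that there are at least as many descent sets as classes, but it does not attach to each class a descent set that occurs in it.

\begin{question}
Given a shuffle-compatible statistic and a length $n$, can we choose one permutation from each class of length $n$ so that the chosen permutations have distinct descent sets?
\end{question}

\end{document}
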